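\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fm}{\mathbb F_{q^m}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\N}{\mathrm N}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

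\title{The classification of MSRD codes with many square blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\Fm$-linear maximum sum-rank distance (MSRD) codes with many blocks of length $m$. For every prime power $q$ and every $m\ge3$, such a code with at least $54$ blocks, whose dimension and codimension are at least $3$, is a linearized Reed-Solomon code or a twisted linearized Reed-Solomon code. The number of blocks required does not depend on $q$, on $m$ or on the dimension. It follows that the sum-rank analogue of the MDS conjecture holds for square blocks whenever $q\ge54$ and $m\ge3$. We also determine, for all $q$ and all $m\ge2$, the one-weight MSRD codes having the parameters of the two-dimensional doubly-extended linearized Reed-Solomon codes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

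Maximum sum-rank distance codes are the optimal codes of the sum-rank metric. They include MDS codes and MRD codes as extreme cases. When an $\Fm$-linear code has $t$ blocks of length $m$, its codewords are $t$-tuples of square matrices over $\Fq$. The basic MSRD codes of this shape are the linearized Reed-Solomon codes of Mart\'inez-Pe\~nas \cite{MP18}, which have up to $q-1$ blocks, and their twisted versions, due to Neri \cite{Ne}.

Neri, Santonastaso and Zullo \cite{NSZ} described sum-rank metric codes by tuples of $\Fq$-subspaces, so that MSRD codes became the counterpart of arcs. They extended linearized Reed-Solomon codes by two points, obtained one-weight MSRD codes in dimension two, and asked what more can be said about the extremal ones. Their viewpoint was developed in \cite{ABCS,AZ,MZ,SS}. It raises the two questions that have driven the theory of arcs since Segre \cite{Se}: how long can an MSRD code be, and must a long one be classical?

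On the first question, counting gives bounds of the shape $t\le q-1+O(k/m)$ in dimension $k$; see \cite{AZ,BGR}. Analogues of the MDS conjecture were recently proposed by Astore and Zullo \cite{AZ} and by Mart\'inez-Pe\~nas \cite{MP26}. For square blocks the expected bound is $t\le q-1$, with exceptions in small dimension or codimension. On the second question we know of no published classification, even for $t=q-1$.

\bigskip

\noindent\textbf{Our contribution.} In the Hamming metric a code of fixed length over a large field is almost always MDS, so a classification needs a length that grows with the field. We show that square blocks behave in the opposite way. Our main result, Theorem \ref{th:main}, implies the following.

\begin{quote}\emph{Let $q$ be any prime power, $m\ge3$, $t\ge54$ and $3\le k\le tm-3$. Every $k$-dimensional $\Fm$-linear MSRD code with $t$ blocks of length $m$ is a linearized Reed-Solomon code or a twisted linearized Reed-Solomon code.}\end{quote}

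In Corollary \ref{cor:length} we deduce the bound $t\le q-1$ for all $q\ge54$ and $m\ge3$, and we show that no twist is possible once $t\ge q/2+2$. In Theorem \ref{th:oneweight} we classify the extremal one-weight MSRD codes of \cite{NSZ} with block lengths $(m,\dots,m,1,1)$. The main theorem does not cover $m=2$, and we have not optimized the constant.

We study the determinant of each block as a multilinear form in the $m$ conjugates of a codeword. In dimension two, an exact count of zeros shows that the pencil spanned by two such forms has a reducible member. In dimension three this forces the forms onto a conic or a nodal cubic, from which the skew polynomial structure can be read off. Higher dimensions follow by gluing shortened codes.

Several ingredients have antecedents. Factoring a determinant over $\overline{\F}_q$ is Menichetti's approach to semifields \cite{Me}, which requires $q$ to be large in terms of $m$. The identity behind our count is familiar from minimal value set polynomials \cite{BC}. The factorization of two-variable slices of a determinant is central in \cite{AV}, and minors of Dickson matrices were applied to linear sets in \cite{Cs}. The gluing is in the spirit of \cite{RL}, and it uses a version of the characterization of Gabidulin codes in \cite{HM}.

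\bigskip

\noindent\textbf{Outline.} Section \ref{sec:2} introduces the determinant forms. Sections \ref{sec:3} and \ref{sec:4} treat dimensions two and three. Section \ref{sec:5} proves the main theorem, and Section \ref{sec:6} lists some open problems.

\bigskip

\noindent\textbf{Notation.} We put $K=\overline{\F}_q$ and $\theta_n=(q^n-1)/(q-1)$, and $\N$ is the norm of $\Fm/\Fq$. For a vector $v$, we write $v^{(j)}$ for its entrywise $q^j$-th power. The symbol $\propto$ means equality up to a nonzero constant. Irreducibility is always meant over $K$. Unless stated otherwise, $m\ge3$.

\section{MSRD codes and their determinant forms}\label{sec:2}

\subsection{MSRD codes and shortening}
Let $\C$ be a $k$-dimensional $\Fm$-linear code with blocks of lengths $n_i\le m$. The weight of a codeword is the sum of the $\Fq$-ranks of its blocks, and $\C$ is \textbf{MSRD} if its minimum weight is $\sum n_i-k+1$. The dual of an MSRD code is MSRD \cite[Theorem 5]{MP19}.

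We use a generator matrix to identify $\C$ with $\Fm^k$, and we let $\U_i$ be the $\Fq$-span of the columns in block $i$. A codeword $c$ gives $\Fq$-linear maps $c|_i\colon\U_i\to\Fm$, $u\mapsto c\cdot u$. By \cite[Theorem 3.1]{NSZ}, the MSRD property means that $\dim\U_i=n_i$ and
\begin{equation}\label{eq:msrd}
\sum_i\dim_{\Fq}\ker c|_i\le k-1\qquad\text{for all nonzero }c\in\C .
\end{equation}
A list of vectors taken from the $\U_i$ is \textbf{independent} if those taken from the same block are $\Fq$-independent. Thus \eqref{eq:msrd} says that each independent list of $k$ vectors is a basis of $\Fm^k$.

A block is \textbf{full} if $n_i=m$. For $0\ne u\in\U_i$, the \textbf{shortened code} $\C_u=\{c: c\cdot u=0\}$, with $\U_i$ replaced by $\U_i/\Fq u$, is MSRD of dimension $k-1$. Deleting blocks also preserves \eqref{eq:msrd}.

\subsection{Twisted linearized Reed-Solomon codes}
Let $\sigma$ generate $\Gal(\Fm/\Fq)$ and let $R=\Fm[x;\sigma]$, where $xb=\sigma(b)x$. The element $y=x^m$ is central. Let $a_1,\dots,a_t\in\Fm^*$ have distinct norms $y_i=\N(a_i)$, and put $\tau_i=a_i\sigma$. The map $p\mapsto p(\tau_i)$ is a ring homomorphism from $R$ onto $\mathrm{End}_{\Fq}(\Fm)$ with kernel $(y-y_i)$. For $\eta\in\Fm$ let
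\[T_{k,\eta}=\{p_0+p_1x+\dots+p_kx^k\in R: p_k=\eta p_0\}.\]

\begin{definition}
Let $k<tm$ and let $\beta_1,\dots,\beta_t$ be ordered $\Fq$-bases of $\Fm$. The code
\[\{(p(\tau_1)\beta_1\mid\dots\mid p(\tau_t)\beta_t): p\in T_{k,\eta}\}\]
is a \textbf{twisted linearized Reed-Solomon code}. For $\eta=0$ it is a \textbf{linearized Reed-Solomon code}.
\end{definition}

Such a code is MSRD if $\eta=0$ \cite[Theorem 4]{MP18}, and more generally if $(-1)^{km}\N(\eta)$ is not in the group generated by the $y_i$ \cite[Theorem 6.3]{Ne}. Our definition puts no condition on $\eta$.

\begin{lemma}\label{lem:dual}
Both families are closed under duality.
\end{lemma}
\begin{proof}
Put $n=tm$. Let $\tau$ and $\tau_*$ act on block $i$ as $a_i\sigma$ and $a_i^{-1}\sigma$, so that $\tau v\cdot\tau_*w=\sigma(v\cdot w)$. For $\beta=(\beta_1\mid\dots\mid\beta_t)$, any $n$ consecutive vectors $\tau^l\beta$ form a basis. Choose $\beta_*\ne0$ orthogonal to $\beta,\dots,\tau^{n-2}\beta$. Then $\tau^l\beta\cdot\tau_*^j\beta_*$ is zero for $0\le l-j\le n-2$ and nonzero for $l-j=-1$. Hence any $n$ consecutive vectors $\tau_*^j\beta_*$ are independent, and each block of $\beta_*$ is a basis. The dual of a code between $\langle\tau^l\beta\rangle_{1\le l\le k-1}$ and $\langle\tau^l\beta\rangle_{0\le l\le k}$ lies between $\langle\tau_*^j\beta_*\rangle_{k-n+2\le j\le0}$ and $\langle\tau_*^j\beta_*\rangle_{k-n+1\le j\le1}$, so it has the required form. For $\eta=0$ it is $\langle\tau_*^j\beta_*\rangle_{k-n+1\le j\le0}$.
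\end{proof}

\subsection{Determinant forms}
For each \textbf{position} $j\in\Z/m\Z$ let $\lambda_j$ be a vector of $k$ variables. A \textbf{form} is a polynomial over $K$ that is linear in each $\lambda_j$. For a polynomial $F$ put
\[\wh F(\lambda)=F(\lambda,\lambda^{(1)},\dots,\lambda^{(m-1)}).\]
The value of $F$ at a codeword $c$ means $\wh F(c)$. By uniqueness of expansions in base $q$,
\begin{equation}\label{eq:kron}
\text{if $F\neq0$ has degree less than $q$ in each $\lambda_j$, then $\wh F\ne0$.}
\end{equation}
Let $\varphi$ raise coefficients to the $q$-th power and replace $\lambda_j$ by $\lambda_{j+1}$. A form $H$ is \textbf{rational} if $\varphi H=H$. Then $\wh H$ has degree $\theta_m$ and takes values in $\Fq$ on $\C$. We often regard nonzero rational forms as points of a projective space over $\Fq$. Rational forms restrict to rational forms on subcodes: restricting to $\C_u$ means imposing $\lambda_j\perp u^{(j)}$ for all $j$.

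For $a\ne b$ let $M^{ab}(H)$ be the $k\times k$ matrix of $H$ as a bilinear form in $\lambda_a,\lambda_b$. Its entries are polynomials in the other variables. We abbreviate $M=M^{0,m-1}$.

\begin{lemma}\label{lem:type}
Let $m\ge2$ and let $H$ be a nonzero rational form.
\begin{enumerate}
\item There is a divisor $e$ of $m$, the \textbf{type} of $H$, such that $H\propto G_0\cdots G_{e-1}$ with $G_l=\varphi^lG$. Here $G$ is irreducible, involves exactly the positions divisible by $e$, and is a rational form for the extension $\Fm/\F_{q^e}$. In particular $\wh H\propto\wh G^{\theta_e}$.
\item $M^{ab}(H)$ has rank one if and only if $a\not\equiv b\pmod e$. So $H$ is reducible if and only if $M(H)$ has rank one.
\item Non-proportional rational forms have no common factor. No three reducible rational forms are collinear.
\end{enumerate}
\end{lemma}
\begin{proof}
The irreducible factors of $H$ partition the positions, and $\varphi$ permutes them. So the parts are the cosets of a subgroup, and we can scale $G$ so that $\varphi^eG=G$. This gives (1) and the first claim of (3). Part (2) follows from Gauss's lemma. If $H,H'$ are reducible and not proportional, then $M(H)$ and $M(H')$ have different row spaces and different column spaces, since there is no common factor. So every combination with two nonzero coefficients has rank two.
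\end{proof}

A rational form of type $m$ is called \textbf{split}.

Let $\U$ be a full block, and let $\pi_j\colon\U\otimes_{\Fq}K\to K^k$ be the linear extension of $u\mapsto u^{(j)}$. The \textbf{determinant form} $\Delta$ of the block is the determinant of the $m$ functionals $\lambda_j\cdot\pi_j$, scaled so as to be rational. By Moore's identity,
\begin{equation}\label{eq:moore}
\wh\Delta(\lambda)\propto\prod_{\Fq u\subseteq\U}\lambda\cdot u .
\end{equation}
For an MSRD code with $k\ge2$ this product is squarefree, so $\Delta$ is irreducible. We write $\Delta_i$ for the form of block $i$, and we also call the point $\Delta_i$ a block.

\section{Two-dimensional MSRD codes}\label{sec:3}

In this section $k=2$. The blocks of an MSRD code are then disjoint scattered linear sets of $\PG(1,q^m)$. A full block has $\theta_m$ points, so there are at most $q-1$ full blocks.

\subsection{Reducible members of a pencil}
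Here we allow $m\ge2$ and assume $q\ge3$. If $F$ does not involve $\lambda_0$, define $\wt F$ by $\wh F(\lambda)=\wt F(\lambda^{(1)})$. Write a nonzero rational form as $H=\lambda_0\cdot P$. Let $g_H$ be the greatest common divisor of the two entries of $\wt P$, and put $d(H)=\deg g_H\le\theta_{m-1}$.

\begin{lemma}\label{lem:count}
The polynomial $\wh H$ has exactly $\theta_m-q\,d(H)$ zeros in $\PG(1,q^m)$, and it is squarefree if and only if $d(H)=0$. Moreover $g_H$ divides $(\det M(H))^{\sim}$. If $H$ is irreducible, then $d(H)\le2\theta_{m-2}$.
\end{lemma}
\begin{proof}
Write $\wt P=g_HP'$, and put $h=\lambda\cdot P'(\lambda^{(1)})$ and $h^*=\lambda^{(m)}\cdot P'(\lambda^{(1)})$. Then $\wh H=g_H(\lambda^{(1)})h$, and rationality gives $\wh H^q=g_H(\lambda^{(1)})h^*$. Hence $h^*=\wh H^{q-1}h$.

The gradient of $h$ is $P'(\lambda^{(1)})$, which vanishes at no point of the projective line. So $h$ has $\theta_m-q\,d(H)$ distinct zeros. At each of them $h^*=0$, so $\lambda^{(m)}$ and $\lambda$ are proportional. Conversely, if $\lambda\in\Fm^2$ is a zero of $\wh H$, then $h=h^*=0$ there. As $g_H(\lambda^{(1)})$ is a $q$-th power, the first sentence follows.

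Since $\adj M(H)\,P=\det M(H)\,\lambda_{m-1}$, the polynomial $g_H$ divides $(\det M(H))^{\sim}$. For irreducible $H$ the latter is nonzero by Lemma \ref{lem:type} and \eqref{eq:kron}, and it has degree $2\theta_{m-2}$.
\end{proof}

\begin{proposition}\label{prop:pair}
Let $\Delta,\Delta'$ be rational forms such that $\wh\Delta\wh{\Delta'}$ is squarefree, for instance two full blocks of an MSRD code.
\begin{enumerate}
\item Their pencil contains a reducible rational form $H$.
\item Let $m\ge3$, and suppose that $\det M(\Delta+zH)=F\cdot(L+zL')$ with polynomials $F,L,L'$, where $L,L'$ have degree at most one in $\lambda_{m-2}$. Then the pencil contains a second reducible rational form.
\end{enumerate}
\end{proposition}
\begin{proof}
Each point of $\PG(1,q^m)$ is a zero of exactly one of the $q+1$ rational members. By Lemma \ref{lem:count}, the sum of $d$ over these members is
\[\frac{(q+1)\theta_m-(q^m+1)}q=2\theta_{m-1}.\]
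Two members have $d=0$. If all were irreducible, the sum would be at most $2(q-1)\theta_{m-2}<2\theta_{m-1}$. This proves (1).

Suppose that $H$ is the only reducible member. The other members contribute at least $\theta_{m-1}$. Their polynomials $g$ are pairwise coprime and divide the nonzero polynomials $\wt F(\wt L+z\wt{L'})$. The second factor has degree $\delta\le q^{m-3}+2\theta_{m-3}$, and $\wt F$ has degree $2\theta_{m-2}-\delta$. So the contribution is at most
\[2\theta_{m-2}+(q-3)\delta\le q^{m-2}-q^{m-3}+2(q-2)\theta_{m-3}<q^{m-2}+q^{m-3}\le\theta_{m-1},\]
a contradiction.
\end{proof}

\subsection{Blocks of pseudoregulus type}

\begin{lemma}\label{lem:mono}
Let $m\ge2$, let $f,f'$ be a basis of $\C$, and let $\lambda_j=(\alpha_j,\beta_j)$ be the corresponding variables. Suppose that a full block has form $\Delta\propto\prod\alpha_j+z\prod\beta_j$ with $z\ne0$. Then on this block $f$ is bijective and $f'=a\sigma\circ f$, where $\sigma$ generates $\Gal(\Fm/\Fq)$ and $\N(a)=(-1)^{m-1}z$.
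\end{lemma}
\begin{proof}
As $\wh\Delta(f)\ne0$, we can write $f'f^{-1}=\sum_lb_lX^{q^l}$. If $B$ is its Dickson matrix, then $\Delta\propto\det(\mathrm{diag}(\alpha)+\mathrm{diag}(\beta)B)$. So all principal minors of $B$ of sizes $1,\dots,m-1$ vanish. Consider the digraph on $\Z/m\Z$ with arcs $j\to j+l$ for $b_l\ne0$. A shortest cycle gives a nonzero principal minor, so no cycle is shorter than $m$. Hence each $l$ with $b_l\ne0$ is a unit. A second such index $rl$, with $2\le r<m$, would give a cycle of length $m-r+1$. So there is only one, and the value of the norm follows from $\det B=z$.
\end{proof}

This already describes the extremal one-weight codes.

\begin{theorem}\label{th:oneweight}
Let $q$ be any prime power and $m\ge2$. A two-dimensional code with $q-1$ blocks of length $m$ and two blocks of length one is MSRD if and only if, in suitable coordinates, the short blocks give the points $\langle(1,0)\rangle$, $\langle(0,1)\rangle$ and
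\[\U_i=\{(w,a_i\sigma_i(w)):w\in\Fm\},\qquad 1\le i\le q-1,\]
where the $a_i$ have distinct nonzero norms and each $\sigma_i$ generates $\Gal(\Fm/\Fq)$.
\end{theorem}
\begin{proof}
The displayed blocks are scattered, and they partition the points $\langle(1,w)\rangle$, $w\ne0$, according to $\N(w)$. Conversely, the full blocks of an MSRD code cover all points except the two given by the short blocks. Take these as coordinate points. By \eqref{eq:moore}, $\prod\wh\Delta_i\propto\alpha^{q^m-1}-\beta^{q^m-1}$. By \eqref{eq:kron},
\[\prod_i\Delta_i\propto\prod_{z\in\Fq^*}\Big(\prod_j\alpha_j+z\prod_j\beta_j\Big).\]
Unique factorization and Lemma \ref{lem:mono} finish the proof.
\end{proof}

\begin{remark}
By \cite[Section 7]{NSZ}, for $q\ge3$ every two-dimensional one-weight MSRD code with the minimum number $q+1$ of blocks has these block lengths. The case $q=2$ of Theorem \ref{th:oneweight} is Payne's theorem on translation hyperovals \cite{Pa}. The case $m=2$ is the theorem of Orr and Thas on flocks of elliptic quadrics \cite{Or,Th}.
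\end{remark}

A full block is of \textbf{pseudoregulus type} if its form is a sum of two split forms.

\begin{lemma}\label{lem:pseudo}
Consider the full blocks of a two-dimensional MSRD code.
\begin{enumerate}
\item If $m=3$, every rational form $H$ with $\wh H$ squarefree is a sum of two split forms.
\item A block which is a sum of two reducible rational forms is of pseudoregulus type.
\item If $m\ge4$, all blocks of pseudoregulus type involve the same two split forms.
\item If the line joining two blocks contains two reducible rational forms, both are split.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An irreducible $2\times2\times2$ tensor over $K$ has one of two classical shapes. The first is $\ell_0'\ell_1\ell_2+\ell_0\ell_1'\ell_2+\ell_0\ell_1\ell_2'$, where the linear forms $\ell_j$ are unique up to scalars. Then $\varphi$ permutes them and $\wh\ell_0^{\,2}$ divides $\wh H$. The second is $S+S'$, with unique products $S,S'$ of linear forms. If $\varphi$ exchanged $S=\ell_0\ell_1\ell_2$ and $S'$, then $\varphi^2\ell_0$ would divide $S$ and $\varphi\ell_0$ would divide $S'$, so $\wh\ell_0^{\,q}$ would divide $\wh H$. Hence $S$ and $S'$ are rational.

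(2) Let $\U$ be the block. For a divisor $e>1$ of $m$, the map $(\pi_j)_{j\equiv0\,(e)}$ has rank $r=\dim_{\F_{q^e}}\langle\U\rangle_{\F_{q^e}}$. Since $\U$ is also scattered with respect to $\F_{q^e}$, the bound of Blokhuis and Lavrauw \cite{BL} gives $m\le re/2$. So $r=2m/e$ and the map is surjective.

Let $\Delta=H+H'$, with types $e,e'>1$ and factors $G_l,G_l'$. For $u\in\U\otimes K$ with $\pi_j(u)=(v_j,w_j)$, substitute $\lambda_j=(w_j,-v_j)$. Then $\Delta$ becomes zero, so $\prod G_l(u)\propto\prod G'_l(u)$. By surjectivity all these factors remain irreducible. Hence $e=e'$ and $G_0'(u)\propto G_l(u)$ for some $l\not\equiv0\pmod e$. If $e=m$ we are done.

Otherwise $G$ and $G'$ have no linear factor. So the smallest space of linear functions needed to write $G_l(u)$ or $G_l'(u)$ is the span $W_l$ of the coordinates of the $\pi_j$ with $j\equiv l\pmod e$. Thus $W_0=W_l=W_{2l}=\cdots$. This space has dimension $2m/e$, and it contains the coordinates of $\pi_j$ for all multiples $j$ of $e_1=\gcd(e,l)<e$. If $e_1>1$ this contradicts the first paragraph. So $e_1=1$, the space has dimension $m$, and $e=2$. We have shown that $H,H'$ are split unless both have type $2$.

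In the remaining case $\wh\Delta$ is a combination of $\wh G^{q+1}$ and $\wh{G'}^{q+1}$. So it is the product of $q+1$ members of the $\F_{q^2}$-pencil of $\wh G$ and $\wh{G'}$. By Proposition \ref{prop:pair} for $\Fm/\F_{q^2}$, the pencil of $G$ and $G'$ contains a reducible form $G''$. Write $\Delta$ as a Hermitian form in $G''$ and $G$. The coefficient of $G\,\varphi G$ is nonzero, since $\wh{G''}$ is not squarefree and cannot divide $\wh\Delta$. Completing the square writes $\Delta$ as a sum of two reducible rational forms, one of which is a multiple of $G''\varphi G''$. This one has type greater than $2$, so both are split.

(3) Suppose that two such blocks involve different pairs. Then each rational member of their pencil is a combination, with nonzero coefficients, of two, three or four distinct split forms. Choose $\lambda_2,\lambda_3$ so as to annihilate all but two of them. Then $M^{01}$ has rank two, so every member is irreducible. This contradicts Proposition \ref{prop:pair}.

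(4) This is clear for $m=3$. For $m\ge4$ it follows from (2), (3) and Lemma \ref{lem:type}(3).
\end{proof}

\subsection{Many blocks lie in one pencil}

\begin{proposition}\label{prop:pencil}
If a two-dimensional MSRD code has at least $24$ full blocks, then their forms are collinear.
\end{proposition}
\begin{proof}
Suppose not. In this proof a \emph{line} joins two blocks. Every line contains a reducible rational form.

No line contains four blocks. Otherwise, join them to a block $\Delta$ off that line. The resulting plane contains five reducible forms, no three collinear. So on this plane $\det M$ is a polynomial multiple of a constant quadratic form. By Proposition \ref{prop:pair}(2) and Lemma \ref{lem:pseudo}(4), each of the lines through $\Delta$ contains two split forms. But four distinct split forms are independent, since we can choose $\lambda_0,\lambda_1,\lambda_2$ to annihilate any three of them.

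Thus every block $\Delta$ lies on at least $12$ lines. On the $j$-th line choose a reducible rational form $H_j$ and a second block $\Delta_j$. For $j\ne l$ choose a reducible rational form $H_{jl}$ on the line $\Delta_j\Delta_l$. The forms $H_j,H_l,H_{jl}$ lie on the three sides of a triangle, are not vertices, and are not collinear. Hence
\begin{equation}\label{eq:three}
\Delta=AH_j+BH_l+CH_{jl}
\end{equation}
with nonzero constants depending on $j,l$. Let $\rho_{j,a}$ be the root in $\lambda_a$ of the factor of $H_j$ involving $\lambda_a$. For fixed $a$ these roots are distinct, by Lemma \ref{lem:type}(3).

For $m\ge4$ we show that $\Delta$ is a sum of two reducible rational forms. As $\Delta$ is arbitrary, Lemma \ref{lem:pseudo} then makes all blocks collinear, a contradiction. Since there are $12$ lines, one of the first three cases below occurs.

\smallskip
\noindent\emph{Case 1: four of the $H_j$ have type at least $4$.} Their roots $\rho_{j,0},\rho_{j,1}$ do not involve $\lambda_0,\dots,\lambda_3$. By \eqref{eq:three}, $\det M^{23}(\Delta)$ vanishes at $(\lambda_0,\lambda_1)=(\rho_{j,0},\rho_{l,1})$ for $j\ne l$. It has degree two in each of $\lambda_0,\lambda_1$, so it vanishes identically. This is impossible, as $\Delta$ is irreducible.

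\smallskip
\noindent\emph{Case 2: six of the $H_j$ have type $3$.} In the same way, $\det M^{03}(\Delta)$ vanishes at $(\lambda_1,\lambda_2)=(\rho_{j,1},\rho_{l,2})$ unless $H_{jl}$ has type $3$. Choose $j$ such that it does not vanish identically at $\lambda_1=\rho_{j,1}$. Then $H_{jl}$ has type $3$ for at least three values of $l$. Grouping the positions modulo $3$, we get two different decompositions \eqref{eq:three} of a three-way tensor into three pure tensors. Such a decomposition is unique if its factors are independent in each direction \cite{Kr}. So the factors $G,G',G''$ in one decomposition are dependent, and $G''\in\langle G,G'\rangle_{\F_{q^3}}$. Thus $\Delta$ arises from a rational form $\Gamma$ for $\F_{q^3}/\Fq$ by substituting $(G_l,G'_l)$ in position $l$. Since $\wh\Delta=\wh\Gamma(\wh G,\wh{G'})$ is squarefree, so is $\wh\Gamma$. Now apply Lemma \ref{lem:pseudo}(1) to $\Gamma$.

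\smallskip
\noindent\emph{Case 3: four of the $H_j$ have type $2$.} Regard a form as a matrix, with rows indexed by monomials in the even positions and columns by monomials in the odd positions. Forms of even type have rank one. Reducible forms of odd type have rank at least $8$, because each irreducible factor has rank at least two.

We claim that each $H_{jl}$ has even type. Take a third index $n$ and subtract two relations \eqref{eq:three}. We obtain nonzero multiples $H,H'$ of $H_{jl},H_{jn}$ such that $H-H'$ is a nontrivial combination of $H_j,H_l,H_n$. So $H-H'$ is nonzero and has rank at most three. If $H$ has odd type, it follows that $H'$ has odd type and is not proportional to $H$. By symmetry we may assume that their types satisfy $e\le e'$. Specialize the positions divisible by $e'$ to a general zero of $G_0'$. Then $H'$ vanishes and $H$ does not. Each of $G_1,\dots,G_{e-1}$ keeps a nonempty set of positions, invariant under adding the odd number $ee'$. By Lemma \ref{lem:type}(2), it keeps rank at least two. So $H-H'$ has rank at least four, a contradiction.

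Therefore $\Delta$ has rank at most three. Suppose that the rank is three, and choose bases in which $\Delta$ is the $3\times3$ identity matrix. By \eqref{eq:three}, the four $H_j$ are multiples of pairwise orthogonal idempotents, which is impossible. So $\Delta$ is a Hermitian matrix over $\F_{q^2}$ of rank two. Diagonalizing it writes $\Delta$ as a sum of two reducible rational forms.

\smallskip
\noindent\emph{Case 4: $m=3$.} By Lemma \ref{lem:pseudo}(1) we may write $\Delta=\alpha_0\alpha_1\alpha_2+\beta_0\beta_1\beta_2$. Discard the line spanned by these two terms. Then $H_j=\prod_a(\alpha_a+z_{j,a}\beta_a)$ with $z_{j,a}\ne0$. Substituting $\rho_{j,0},\rho_{l,1}$ in \eqref{eq:three} shows that $z_{j,0}z_{l,1}\alpha_2+\beta_2$ divides $H_{jl}$. By symmetry $z_{j,0}z_{l,1}=z_{l,0}z_{j,1}$, and likewise for the other pairs of positions. After scaling the $\beta_a$ by constants with product one, we get
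\[H_j=V(z_j),\qquad H_{jl}\propto V\big(1/(z_jz_l)\big),\qquad\text{where } V(z)=\prod_a(\alpha_a+z\beta_a).\]
Lagrange interpolation gives $A=z_l/((z_j-z_l)(z_j^2z_l-1))$ in \eqref{eq:three}, and $B$ is obtained by exchanging $j$ and $l$. Write $\Delta_j\propto H_j-s_j\Delta$ with $s_j\ne0$. Reducing \eqref{eq:three} modulo $\Delta_j$ and $\Delta_l$ gives $As_j+Bs_l=1$. That is, $s_l=R_j(z_l)$, where
\[R_j(z)=\frac{z_jz^2-1}{z_j}\Big(z-z_j+\frac{s_jz}{z_j^2z-1}\Big).\]
Choose $j,n$ with $z_j^3\ne1$ and $z_n^2\ne z_j^2$. Then $R_j$ has a pole at $z_j^{-2}$ and $R_n$ does not. So $R_j-R_n$ is nonzero, and its numerator has degree at most four. But it vanishes at the remaining $z_l$, of which there are at least nine.
\end{proof}

\section{Three-dimensional MSRD codes}\label{sec:4}

In this section $\C$ is a three-dimensional MSRD code with $t\ge25$ blocks, all full. Each $\C_u$ is a line in the projective plane of $\C$, and it is a code with $t-1$ full blocks. In particular $q\ge25$. A point lies on at most $q+1$ of these lines. A \textbf{double point} of block $i$ is a point $\langle c\rangle$ with $\dim\ker c|_i=2$. For $u\in\U_i$, the line $\C_u$ contains $\theta_{m-1}$ of them. By Lemma \ref{lem:type}(1),
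\begin{equation}\label{eq:few}
\text{a reducible rational form on a line has at most $\theta_m/(q+1)<\theta_{m-1}$ zeros.}
\end{equation}

\subsection{The curve of blocks}

\begin{lemma}
The forms $\Delta_i$ span a three-dimensional space $\cN$, and no three are collinear.
\end{lemma}
\begin{proof}
Let $c(u,u')$ be a nonzero codeword vanishing at $u\in\U_i$ and $u'\in\U_j$, where $i\ne j$. Exactly two of the forms vanish there, which proves the second claim. Let $a,b$ be two further blocks. By Proposition \ref{prop:pencil}, $\Delta_j$ is a combination of $\Delta_a$ and $\Delta_b$ on $\C_u$. So the value of $\wh\Delta_a/\wh\Delta_b$ at $c(u,u')$ does not depend on $u'$. By symmetry it does not depend on $u$.

Hence, for $a>3$, some form $H\in\Delta_a+\langle\Delta_1,\Delta_2,\Delta_3\rangle$ vanishes at all points $c(u,u')$ arising from two of the blocks $1,2,3$. Each line $\C_u$ of these blocks contains $2\theta_m$ such points. So $\wh H$, of degree $\theta_m$, vanishes on $3\theta_m$ lines, and $H=0$.
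\end{proof}

For $u\in\U_i$, the restriction of $\cN$ to $\C_u$ therefore has kernel $\langle\Delta_i\rangle$.

The wedge product of the $m-2$ functionals $\lambda_j\cdot\pi_j$ with $j\ne a,b$ corresponds to a decomposable bivector $w\wedge w'$ of $\U_i\otimes K$. Then
\[M^{ab}(\Delta_i)\propto\pi_a(w)\pi_b(w')^\top-\pi_a(w')\pi_b(w)^\top .\]
So the cubic form $\det M^{ab}$ on $\cN\otimes K$, whose coefficients are polynomials, vanishes at every block. Moreover
\[\adj M(\Delta_i)\propto\kappa_i'\kappa_i^\top,\qquad\kappa_i=\pi_0(w)\times\pi_0(w'),\quad\kappa_i'=\pi_{m-1}(w)\times\pi_{m-1}(w'),\]
and $\kappa_i,\kappa_i'$ are multilinear in $\lambda_1,\dots,\lambda_{m-2}$.

Let $c$ be a double point of block $i$. At $c$, the functionals in positions $1,\dots,m-2$ form an invertible Moore matrix on $\U_i/\ker c|_i$. So $w,w'$ span $\ker c|_i\otimes K$, and
\begin{equation}\label{eq:kappa}
\wh{\kappa_i}(c)\propto c,\qquad\wh{\kappa_i'}(c)\propto c^{(m-1)}.
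\end{equation}
Let $D_c$ be the cubic $\det M$ with its coefficients evaluated at $c$. By \eqref{eq:kappa} and Jacobi's formula,
\begin{equation}\label{eq:tangent}
\text{$\Delta_i$ is a smooth point of $D_c$, with tangent line $\{H:\wh H(c)=0\}$.}
\end{equation}
In particular $D_c\ne0$. Since no three blocks are collinear, at least $t-2$ of them lie on an irreducible component $\X$ of $D_c$ of degree two or three. By B\'ezout's theorem, $\X$ is defined over $\Fq$ and its equation divides every $\det M^{ab}$.

\begin{lemma}\label{lem:reducible}
The curve $\X$ contains a reducible rational form.
\end{lemma}
\begin{proof}
Suppose not. Let $\Delta_i\in\X$ and $0\ne u\in\U_i$. By Proposition \ref{prop:pair}, there is a rational line $\ell$ through $\Delta_i$ whose other points restrict to a reducible form on $\C_u$. It contains no other block. By \eqref{eq:few} and \eqref{eq:tangent}, it is not tangent to $\X$ at $\Delta_i$. Choose, depending only on $i$ and $\ell$, a second point $H$ of $\ell\cap\X$ over $K$. This point is rational if $\X$ is a conic, and also if it is the singular point of a cubic $\X$. Since a form with $\adj M(H)=0$ is singular on every $D_c$, our assumption gives $\adj M(H)\ne0$.

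Write $\adj M(H)=\kappa'\kappa^\top$ with polynomial vectors, so that $\kappa^\top M(H)=0$ and $M(H)\kappa'=0$. The restriction of $M(H)$ to $\C_u$ has determinant proportional to $(\kappa\cdot u)(\kappa'\cdot u^{(m-1)})$. So one of these two factors vanishes identically on $\C_u$. We \emph{colour} the line $\C_u$ by $H$ and by the choice of this factor.

Suppose that two lines $\C_u,\C_{u'}$ have the same colour and meet at $c$. Then $\wh H(c)\ne0$: the forms vanishing at $c$ make up the tangent at $\Delta_i$ or a line joining $\Delta_i$ to another block, and neither is $\ell$. If the factor is the first one, then $\wh\kappa(c)$ is orthogonal to $u,u'$, so it is a multiple of $c$. As $\kappa^\top M(H)=0$ and $\wh H(c)\ne0$, it is zero. The second factor is treated in the same way. In both cases $\adj M(H)$ vanishes at $c$.

By \eqref{eq:kron}, all these points $c$ lie on a plane curve of degree $2\theta_{m-2}$. If a colour had $2\theta_{m-1}=2q\theta_{m-2}+2$ lines, each would meet the others in more than $2\theta_{m-2}$ points. They would all be components of that curve, which is impossible. So every colour has fewer than $2\theta_{m-1}$ lines.

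If $\X$ is a conic, there are at most $2(q+1)$ colours. Then $23\,\theta_m\le4(q+1)\theta_{m-1}$, which is false. If $\X$ is a cubic, fix $i$. The lines of block $i$ use at most $2(q+1)$ colours. If two of them have the same colour, then $H$ is singular on $D_c=\X$. So at most two colours are repeated, and $\theta_m\le2(q+1)+4\theta_{m-1}$. This is false too.
\end{proof}

\subsection{A two-dimensional subcode}
Fix a reducible rational form $H\propto G_0\cdots G_{e-1}$ on $\X$. It is singular on every $D_c$. If a block $\Delta_i$ were not on $\X$, then for each of its double points $c$ the linear component of $D_c$ would be the line $\Delta_iH$. By \eqref{eq:tangent}, $H$ would vanish at all double points of block $i$. This contradicts \eqref{eq:few} on a line $\C_u$ with $u\in\U_i$. So all blocks are on $\X$. For the same reason $H$ is on no tangent line at a block. By B\'ezout's theorem, no line through $H$ contains two blocks. Consequently, \emph{every two-dimensional subcode on which $H$ vanishes is MSRD}.

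\begin{lemma}\label{lem:line}
There is $0\ne v\in\Fm^3$ such that $G$ vanishes on the subcode $\C'=v^\perp$, while $\partial G/\partial\lambda_0$ does not vanish identically there.
\end{lemma}
\begin{proof}
This is clear if $G$ is linear, so let $s=m/e\ge2$. We work with $\Fm/\F_{q^e}$ and write $\theta_n'$ for the corresponding numbers.

We first find a line on which $G$ stays irreducible. Let $a,b$ be two positions of $G$. In $w_b^\top\adj M^{ab}(G)\,w_a$ substitute $\lambda_j=w_j\times r_j$, with general constant vectors $r_j$. The result is a nonzero polynomial of degree at most two in each $w_j$. By \eqref{eq:kron}, and since $2\theta_s'<q^m$, it is nonzero at $w_j=w^{(j)}$ for some $w\in\Fm^3$. So $G$ is irreducible on $w^\perp$. By Lemma \ref{lem:count}, at least $\theta_s'-2(q^e+1)\theta_{s-2}'>0$ of its zeros on this line are not zeros of $\partial G/\partial\lambda_0$. Let $v$ be the value of this gradient at one of them. There $\partial G/\partial\lambda_j$ equals $v^{(j)}$ for every position $j$ of $G$.

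Now let $(\lambda_j)$ be any zero of $G$ at which $\partial G/\partial\lambda_j\propto v^{(j)}$ for all $j$, and fix $b$. For $a\ne b$ the matrix $M^{ab}(G)$ is singular, because $H\in\X$. A nonzero vector in its right kernel is orthogonal to $v^{(b)}$ and is not a multiple of $\lambda_b$. Together with $\lambda_b$ it spans $(v^{(b)})^\perp$, so $M^{ab}(G)$ maps this plane onto $\langle v^{(a)}\rangle$. Hence replacing $\lambda_b$ by a general vector of $(v^{(b)})^\perp$ gives another zero with the same property. Doing so for each $b$ in turn shows that $G$ vanishes on $\prod_j(v^{(j)})^\perp$.
\end{proof}

\begin{lemma}\label{lem:subcode}
The subcode $\C'$ has a basis $f,f'$ such that $f|_i$ is bijective and $f'|_i=a_i\sigma_i\circ f|_i$, with generators $\sigma_i$ and distinct nonzero norms $y_i=\N(a_i)$. If $\wh\Delta_i(f)=1$, then
\begin{equation}\label{eq:param}
\Delta_i=\Theta_0+y_i\Theta_1+E(y_i)H,
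\end{equation}
where $\Theta_0,\Theta_1\in\cN$ and $E$ is a Laurent polynomial with exponents in $[-1,2]$.
\end{lemma}
\begin{proof}
The pencil of the MSRD code $\C'$ is $\cN/\langle H\rangle$. We show that it has two reducible members. The determinant of $M$ on this pencil is, up to a constant, the restriction $S(\Delta)$ of $(v^{(m-1)})^\top\adj M(\Delta)\,v$ to $\C'$.

Write $M(H)=\rho\,\xi\,\xi'^\top$, where $\xi=\partial G_0/\partial\lambda_0$ and $\xi'=\partial G_{e-1}/\partial\lambda_{m-1}$. On $\C'$ these vectors are nonzero polynomial multiples of $v$ and $v^{(m-1)}$. Write $\det M=L\chi$, where $\chi$ is the equation of $\X$. The factor $L$ is constant on $\cN$ if $\X$ is a cubic. It is linear and vanishes at $H$ if $\X$ is a conic. Differentiating in the direction of $H$ gives
\begin{equation}\label{eq:polar}
\rho\cdot\xi'^\top\adj M(\Delta)\,\xi=L(\Delta)\,\partial_H\chi(\Delta).
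\end{equation}

If $\X$ is a cubic, \eqref{eq:polar} shows that $S$ is a polynomial multiple of $\partial_H\chi$, the tangent cone at $H$. By Proposition \ref{prop:pair} there are two reducible members, and they are the two tangent directions at $H$.

If $\X$ is a conic, parametrize it over $\Fq$ as $\Delta(z)=\Delta_1+z\Theta+z^2H$, after scaling $H$. By \eqref{eq:polar}, the tangent direction $\Theta$ is reducible on $\C'$. Write
\[\adj M(\Delta(z))=\mu\,\kappa'\kappa^\top,\]
where $\kappa,\kappa'$ are vectors of coprime polynomials in $z$ and the $\lambda_j$. We claim that both involve $\lambda_{m-2}$. Otherwise one of $\kappa_1,\kappa_1'$, divided by the greatest common divisor of its entries, is a vector $\omega$ free of $\lambda_{m-2}$. In the second case replace $\omega$ by $\varphi\omega$. Then $\omega$ has degree at most one in each variable, and it omits $\lambda_0$, $\lambda_{m-1}$ and one more position. By \eqref{eq:kappa}, $\wh\omega(c)\propto c$ at every double point of block $1$. Let $0\ne u\in\U_1$. The vector $\lambda\times\wh\omega(\lambda)$ has degree less than $\theta_{m-1}$, so it vanishes on $\C_u$. By \eqref{eq:kron}, $\lambda_0\times\omega$ restricts to zero on $\C_u$. As $\lambda_0$ ranges over a plane, $\omega$ restricts to zero, a contradiction.

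The degrees of $\mu,\kappa,\kappa'$ in $\lambda_{m-2}$ add up to two, so they are $0,1,1$. The polynomial $S(\Delta_1+z\Theta)$ is the restriction of $\mu\,(\kappa\cdot v)(\kappa'\cdot v^{(m-1)})$. It is nonzero and has degree at most one in $z$, so at most one of the three restricted factors involves $z$. Proposition \ref{prop:pair}(2) now gives a second reducible member.

In both cases Lemmas \ref{lem:pseudo}(4) and \ref{lem:mono} give the basis $f,f'$. Let $\Theta_0,\Theta_1$ lift the two split members, suitably scaled. In the coordinates $z_0\Theta_0+z_1\Theta_1+z_2H$, the equation of $\X$ expresses $z_0z_1z_2$, $z_0z_2$ or $z_1z_2$ as a homogeneous polynomial in $z_0,z_1$. This gives \eqref{eq:param}.
\end{proof}

\subsection{The third generator}

\begin{theorem}\label{th:dim3}
A three-dimensional MSRD code with $t\ge25$ blocks of length $m\ge3$ is a twisted linearized Reed-Solomon code.
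\end{theorem}
\begin{proof}
Extend $f,f'$ to a basis $f,f',g$, with variables $\lambda_j=(\alpha_j,\beta_j,\gamma_j)$. Put $\tau_i=a_i\sigma_i$, where $\sigma_i$ is the $q^{r_i}$-th power map. Write $g|_i=g_i(\tau_i)\circ f|_i$ with $g_i=\sum_{l=0}^{m-1}g_{i,l}x^l$. Then $\Delta_i$ is the determinant of the rows
\begin{equation}\label{eq:rows}
\alpha_{jr_i}x^j+\beta_{jr_i}x^{j+1}+\gamma_{jr_i}x^jg_i,\qquad0\le j<m,
\end{equation}
written in the basis $1,\dots,x^{m-1}$ with $x^m=y_i$.

Consider the monomials containing $\gamma_0$ and no other $\gamma_j$. They do not occur in $H$, since each $G_l$ vanishes on $\C'$. By \eqref{eq:param}, their coefficients in $\Delta_i$ are affine functions of $y_i$. By \eqref{eq:rows}, such a monomial can occur in $\Delta_i$ only if its $\beta$'s occupy the positions $\{-r_i,\dots,-nr_i\}$ for some $0\le n<m$. Its coefficient is then $g_{i,0}$ if $n=0$, and $\pm y_ig_{i,m-n}$ otherwise.

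No nonzero codeword vanishes on a block. So for each $i$ one of these coefficients with $1\le n\le m-2$ is nonzero. The same monomial then occurs in all blocks except at most one. Its set of positions determines $r_i$. Indeed, for $n=m-2$ the complement is $\{0,r_i\}$. For smaller $n$, the progression $\{0,-r_i,\dots,-nr_i\}$ determines its difference up to sign, and the endpoint $0$ fixes the sign. Hence all $\sigma_i$ equal one generator $\sigma$. Since $y_i=\tau_i^m$, the affine dependence now gives a single Laurent polynomial $p=\sum_{l=1-m}^mp_lx^l$ such that $g|_i=p(\tau_i)\circ f|_i$ for all $i$.

We may assume $p_0=p_1=0$. Exchanging $f$ and $f'$ replaces $\tau_i$ by $\tau_i^{-1}$ and the exponent $l$ by $1-l$, and it preserves the shape of \eqref{eq:param}. So we may assume that $p_h\ne0$ and that all exponents lie in $[1-h,h]$, where $2\le h\le m$. If $h=2$, then $\langle1,x,p\rangle$ has the form $T_{3,\eta}x^{-1}$ or $T_{3,0}$, and we are done.

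Suppose $h\ge3$. Compute the determinant of \eqref{eq:rows} with $p$ in place of $g_i$ and with $x^m=y$ an indeterminate. We exhibit a monomial whose coefficient is a Laurent polynomial in $y$ with exponents in $[-5,6]$ and top exponent at least $3$. This contradicts \eqref{eq:param}, because there are more than $11$ values $y_i$.

A monomial selects $x^j$, $x^{j+1}$ or $x^jp$ in row $j$. A term of its coefficient selects exponents $j+\varepsilon_j$ that are distinct modulo $m$, and it has degree $\sum\varepsilon_j/m$ in $y$. If the largest available exponents are distinct modulo $m$, they give the unique top term. For $h\le6$, select $x^jp$ in every row. The top exponent is then $h$ and the lowest is at least $1-h$.

For $h\ge7$ put $r=\lfloor3m/h\rfloor$, so that $3\le r\le m$. From $3m\le(r+1)h-1$ we get
\[3r(h-1)-6m\ge(r-2)(h-3)-4\ge0.\]
Thus $2m/r\le h-1$ and $h\le3m/r$. The integers $j_l=\lfloor lm/r\rfloor$ therefore satisfy $j_{l+2}<j_l+h\le j_{l+3}$. Reading rows modulo $m$, select $x^jp$ in the rows $j_l$, select $x^{j+1}$ in the rows $j_l+h\le j<j_{l+3}$, and select $x^j$ elsewhere. The largest exponents form a permutation modulo $m$ with $\sum\varepsilon_j=3m$. So the top exponent is $3$, and the lowest is at least $r(1-h)/m>-3$.
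\end{proof}

\section{MSRD codes of arbitrary dimension}\label{sec:5}

\subsection{Twisted subspaces and models}
Let $\D=\bigoplus_{l=0}^{m-1}\Fm(y)x^l$ be the skew field of fractions of $R$. Subspaces of $\D$ are left $\Fm$-subspaces. A \textbf{progression} is a subspace $L=\langle g,xg,\dots,x^dg\rangle$ with $g\ne0$. Put $L^\circ=L\cap xL\cap x^{-1}L=\langle xg,\dots,x^{d-1}g\rangle$. A subspace $T$ is \textbf{twisted} if $L^\circ\subseteq T\subseteq L$ for some progression $L$. The twisted subspaces of dimension $k$ are exactly the spaces $T_{k,\eta}\,g$.

\begin{lemma}\label{lem:sum}
A nonzero finite-dimensional subspace $L$ satisfies $\dim(L+xL)\ge\dim L+1$, with equality exactly for progressions. If $T_1,T_2$ are twisted and $\dim(T_1\cap T_2)\ge2$, then $T_1+T_2$ is twisted.
\end{lemma}
\begin{proof}
Comparing degrees shows that $xL\ne L$. If equality holds and $\dim L>1$, then $L'=L\cap x^{-1}L$ is a hyperplane of $L$ with $L'+xL'=L$, and we use induction.

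Let $L_i^\circ\subseteq T_i\subseteq L_i$. The function $\dim(L+xL)-\dim L$ is submodular, so $L_1\cap L_2$ and $L_1+L_2$ are progressions. Since $L_1^\circ\cap L_2^\circ=(L_1\cap L_2)^\circ$, counting dimensions gives $L_1^\circ+L_2^\circ=(L_1+L_2)^\circ$.
\end{proof}

Let $J$ be a set of full blocks, and let $\tau=(a_i\sigma)_{i\in J}$ have distinct nonzero norms $y_i$. Let $\cO\subseteq\D$ be obtained from $R$ by inverting the polynomials of $\Fq[y]$ that vanish at no $y_i$. Evaluation at $\tau$ extends to $\cO$. Its kernel lies in the Jacobson radical, because $\cO$ is finite over its semilocal centre. So $w\in\cO$ is a unit exactly when all $w(\tau_i)$ are bijective.

\begin{definition}
A \textbf{representation} of $\C$ on $J$ is a linear map $\iota\colon\C\to\cO$ such that $c|_i=\iota(c)(\tau_i)\circ f_i$ for all $c\in\C$ and $i\in J$, with fixed $\Fq$-linear bijections $f_i$. It is a \textbf{model} if it is injective and its image is twisted. Two linear maps $\iota\colon\C\to\D$ and $\iota'\colon\C\to\D'$ are \textbf{equivalent} if $\iota=\psi(\iota')g$, where $g\in\D^*$ and $\psi\colon\D'\to\D$ is an isomorphism fixing $\Fm$ with $\psi(x')=bx^{\pm1}$, $b\in\Fm^*$.
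\end{definition}

Equivalence preserves twisted images. In all the codes below, each block has a codeword that is bijective on it: take one that vanishes at $k-1$ independent vectors of other blocks. So if a model has image $T_{k,\eta}\,g$ with $k\ge2$, then $g$ is a unit and can be absorbed into the $f_i$.

\begin{lemma}\label{lem:unique}
Let $\C$ be MSRD of dimension $n\in\{2,3,4\}$ and let $|J|\ge9$. Let $\iota'$ be a model on $J$ for $\tau'$. Let $\iota$ be a representation on $J$ for $\tau$ whose image lies in a twisted space of dimension $n'$, where $n'=2$ if $n=2$ and $n'\le n+1$ otherwise. Then there is an equivalence $\iota=\psi(\iota')g$ in which $g$ is a unit and $\psi(x')(\tau)=\tau'$.
\end{lemma}
\begin{proof}
Normalize $\iota'(\C)=\langle x'^{-1}+\eta x'^{n-1},1,\dots,x'^{n-2}\rangle$, and normalize $\iota$ so that the same codeword maps to $1$. Then there is a nonzero $p\in R$ such that $\iota(\C)p$ consists of polynomials of degree at most $n'$.

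The \emph{height} of $w\in\D$ is the least value of $\max(\deg p_1,\deg p_2)$ with $w=p_1p_2^{-1}$. It is invariant under inversion. Taking least common right multiples shows that it is subadditive for sums and products. A nonzero element of $\cO$ that vanishes at $\tau$ has height at least $m|J|\ge27$, since its numerator is divisible by $\prod(y-y_i)$.

There is a unit $w$ of height at most $5$ with $w(\tau)=\tau'$. For $n\ge3$ take $w=\iota\iota'^{-1}(x')$. For $n=2$ put $h=\iota\iota'^{-1}(x'^{-1}+\eta x')$ and choose $b$ with $\sigma'(b)\ne\sigma'^{-1}(b)$. Then $hb-\sigma'(b)h$ evaluates to a nonzero multiple of $\tau'^{-1}$, so we scale and invert it.

By the height bound, $wb=\sigma'(b)w$ for all $b\in\Fm$. So $w\in\Fm(y)x^j$ with $j$ coprime to $m$. By the same bound $\iota=\psi(\iota')$, where $\psi$ substitutes $w$ for $x'$, because on the given basis the difference has height at most $25$. Thus $\iota(\C)$ has the basis
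\[z=w^{-1}+\eta w^{n-1},\quad1,\ \dots,\ w^{n-2}.\]
It remains to show that $w=bx^{\pm1}$.

Extend $\deg$, and the order $\ord$ at $x=0$, from $R$ to $\D$. Let $\nu$ be either function. Then $\nu(w)\equiv j\pmod m$ is nonzero, and the values of $\nu$ on the basis are $n$ consecutive multiples of $\nu(w)$. On a twisted space of dimension $n'$, the values of $\nu$ lie among $n'$ consecutive integers. Hence $(n-1)|\nu(w)|\le n'-1$, so $\nu(w)=\pm1$. As $m\ge3$, the two signs agree. Replacing $x,\tau$ by their inverses if necessary, we have $\ord w=\deg w=1$.

Now $zp\in R$ gives $\ord p\ge1$, and $\deg(w^{n-2}p)\le n'$ gives $\deg p\le3$. So the monomials of $p$ have distinct exponents modulo $m$. If $n\ge3$, then $wp\in R$. If $n=2$ and $\eta=0$, then $w^{-1}p\in R$. If $n=2$ and $\eta\ne0$, then $\deg z=1$ forces $p$ to be a monomial, and separating the two components of $zp$ in $\bigoplus\Fm(y)x^l$ gives $wp\in R$. In every case, taking one component shows that $w$ or $w^{-1}$ is a Laurent polynomial. Since $\ord w=\deg w=1$, we get $w=bx$.
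\end{proof}

We use the lemma as follows. If models of two codes satisfy its hypotheses on a common subcode, we can replace one of them by an equivalent model so that both have the same $\tau$ and $f_i$ and agree on that subcode.

\begin{lemma}\label{lem:dim4}
A four-dimensional MSRD code with at least $26$ full blocks has a model on any $24$ of them. All these models are equivalent.
\end{lemma}
\begin{proof}
Let $|J|=24$, let $1,2\notin J$ be full blocks, and take nonzero $u\in\U_1$ and $u'\in\U_2$. By Theorem \ref{th:dim3}, $\C_u$ has a model on $J\cup\{2\}$, with image between $L^\circ$ and $L=\langle1,\dots,x^3\rangle$. The elements $w\in\cO$ with $w(\tau_2)f_2(u')=0$ form a left ideal $I$ of codimension one. By Lemma \ref{lem:sum}, $L\cap I$ is a progression, and $(L\cap I)^\circ=L^\circ\cap I$. So the model restricts to a model of $\C_u\cap\C_{u'}$ on $J$. The same holds for $\C_{u'}$.

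By Lemma \ref{lem:unique}, the two models glue to a representation of $\C=\C_u+\C_{u'}$ on $J$. It is injective by \eqref{eq:msrd}, and its image is twisted by Lemma \ref{lem:sum}. For the last claim, change $J$ one block at a time and apply Lemma \ref{lem:unique}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:main}
Let $q$ be a prime power and $m\ge3$. Let $\C$ be a $k$-dimensional $\Fm$-linear MSRD code with $t$ blocks of length $m$, and put $k_0=\min\{k,tm-k\}$. Suppose that
\[k_0\ge3\qquad\text{and}\qquad t\ge27+\lceil k_0/m\rceil.\]
Then $\C$ is a twisted linearized Reed-Solomon code. The second condition holds whenever $t\ge54$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:dual} and Theorem \ref{th:dim3}, we may assume $k=k_0\ge4$. Call an independent list $u_1,\dots,u_k$ \emph{admissible} if it avoids at least $26$ blocks. Let $c_1,\dots,c_k$ be the dual basis of $\C$, and put $\C_S=\langle c_s:s\in S\rangle$. This is the shortening of $\C$ at the $u_s$ with $s\notin S$, so it is MSRD with at least $26$ full blocks. Call a linear map $\C\to\D$ \emph{adapted} to the list if its restriction to each $\C_{123s}$, $s\ge4$, is equivalent to the models of Lemma \ref{lem:dim4}.

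\smallskip
\noindent\emph{Existence and uniqueness.} Let $J$ consist of any $24$ avoided blocks. By Theorem \ref{th:dim3}, $\C_{123}$ has a model on $J$. By Lemmas \ref{lem:unique} and \ref{lem:dim4}, it extends to a model of each $\C_{123s}$. These extensions define an adapted representation $\iota$ of $\C$ on $J$. By Lemma \ref{lem:sum}, $\iota(\C_S)$ is twisted for every $S\supseteq\{1,2,3\}$. The space $\iota(\C_{123})$ contains a pair $g_0,xg_0$ with $g_0\ne0$, so an equivalence is determined by its effect on this space. Hence any two adapted maps are equivalent.

\smallskip
\noindent\emph{Changing the list.} Any $\C_S$ with $|S|=4$ and $|S\cap\{1,2,3\}|\ge2$ lies in a subcode whose image is twisted of dimension at most five. By Lemma \ref{lem:unique}, $\iota$ is equivalent to a model on $\C_S$. So $\iota$ stays adapted when two vectors of the list are transposed. It also stays adapted when $u_1$ is replaced so that the list remains admissible, because the codes $\C_{123s}$ do not change. Thus all lists connected by these moves give the same equivalence class of adapted maps.

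Start from a list contained in $\lceil k/m\rceil$ blocks. It avoids at least $27$ blocks. So we can move the vectors of any one block, one at a time, to an unused block, and all intermediate lists are admissible. Consequently, for every block $i$, the map $\iota$ is equivalent to a representation on a set of blocks containing $i$.

\smallskip
\noindent\emph{Conclusion.} A codeword in $\ker\iota$ vanishes on every block, so $\iota$ is injective. After a right multiplication, $\iota(\C)=T_{k,\eta}$. For each $i$ some $\psi(\iota)g$ is a model on a set containing $i$, and $g$ is a unit there. The value of $\psi(x)$ on block $i$ has the form $a_i\sigma$. Hence $c|_i=\iota(c)(a_i\sigma)\circ f_i$ for all $c$, with a bijection $f_i$.

Finally, suppose that $\N(a_i)=\N(a_j)$ with $i\ne j$. Then $a_i\sigma$ and $a_j\sigma$ are conjugate by a scalar, so $c|_i$ and $c|_j$ always have the same rank. But a nonzero codeword vanishing at $k-1$ independent vectors, at least one in $\U_i$ and none in $\U_j$, is bijective on $\U_j$ by \eqref{eq:msrd}. So the norms are distinct.
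\end{proof}

\begin{corollary}\label{cor:length}
Let $\C$ be a $k$-dimensional $\Fm$-linear MSRD code with $t$ blocks of length $m\ge3$.
\begin{enumerate}
\item If $2\le k\le tm-2$, then $t\le\max\{q-1,53\}$. In particular $t\le q-1$ whenever $q\ge54$.
\item If $3\le k\le tm-3$ and $t\ge\max\{54,\,q/2+2\}$, then $\C$ is a linearized Reed-Solomon code.
\end{enumerate}
\end{corollary}
\begin{proof}
By duality we assume $k\le tm/2$. For $k=2$ we have $t\le q-1$ by counting points. For $k\ge3$ and $t\ge54$, Theorem \ref{th:main} gives $t$ distinct norms in $\Fq^*$. This proves (1).

For (2), suppose that $\eta\ne0$. Take $k-3$ independent vectors outside $\U_1$, with at most $m-1$ in each block. Extend the list by one vector from each of two blocks $i,j\ne1$, and then by $u\in\U_1$. We build the monic $p\in R$ of degree $k$ vanishing on this list one vector at a time. If the current polynomial takes the value $w$ at the next vector, which lies in block $l$, we multiply on the left by $x-\tau_l(w)/w$. Here $w\ne0$, as linearized Reed-Solomon codes are MSRD, and $\tau_l(w)/w$ has norm $y_l$.

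As $u$ varies, the last value $w$ runs through $\Fm^*$. By Hilbert's Theorem 90, $p_0$ takes every value of norm $Ay_iy_j$, where $A\in\Fq^*$ does not depend on $i,j$. Since $2(t-1)-(q-1)\ge3$, every element of $\Fq^*$ is a product $y_iy_j$ with distinct $i,j\ne1$. So we can arrange $p_0=\eta^{-1}$. Then $p\in T_{k,\eta}$ violates \eqref{eq:msrd}.
\end{proof}

The term $q/2+2$ is close to what the argument can give: for odd $q$, the MSRD codes of \cite{Ne} with $\eta\ne0$ reach $(q-1)/2$ blocks.

\section{Conclusions and open problems}\label{sec:6}

For $m\ge3$, a bounded number of square blocks forces an $\Fm$-linear MSRD code of dimension and codimension at least three to come from skew polynomials. This answers the length question and the uniqueness question for such codes over all but finitely many base fields. The following cases remain outside our results.

\begin{open}
Does Theorem \ref{th:main} hold for $m=2$ and $4\le k\le 2t-4$? For $m=2$ the blocks of a two-dimensional code are arbitrary disjoint circles of an inversive plane, so Proposition \ref{prop:pencil} needs a substitute.
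\end{open}

\begin{open}
What is the least number of blocks for which the classification holds? Is $t\le q-1$ also true for $q\le53$ and $m\ge3$?
\end{open}

\begin{open}
Classify the two-dimensional MSRD codes with at least $24$ but fewer than $q-1$ full blocks. By Proposition \ref{prop:pencil}, their forms lie in one pencil.
\end{open}

\begin{open}
For given norms $y_i$, determine exactly the values of $\eta$ that give an MSRD code.
\end{open}

\begin{thebibliography}{99}
\bibitem{AV} A. Al Ahmadieh and C. Vinzant. Determinantal representations and the image of the principal minor map. \emph{Int. Math. Res. Not.}, 2024.
\bibitem{ABCS} V. Astore, M. Borello, A. Couvreur and F. Salizzoni. A $q$-analogue of the rational normal curve and linearized Reed-Solomon codes. arXiv:2606.13246, 2026.
\bibitem{AZ} V. Astore and F. Zullo. On the length of maximum sum-rank distance codes. arXiv:2610.23633, 2026.
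\bibitem{BL} A. Blokhuis and M. Lavrauw. Scattered spaces with respect to a spread in $\PG(n,q)$. \emph{Geom. Dedicata}, 81, 2000.
\bibitem{BC} H. Borges and R. Concei\c{c}\~ao. On the characterization of minimal value set polynomials. \emph{J. Number Theory}, 133, 2013.
\bibitem{BGR} E. Byrne, H. Gluesing-Luerssen and A. Ravagnani. Fundamental properties of sum-rank-metric codes. \emph{IEEE Trans. Inform. Theory}, 67, 2021.
\bibitem{Cs} B. Csajb\'ok. Scalar $q$-subresultants and Dickson matrices. \emph{J. Algebra}, 547, 2020.
\bibitem{HM} A.-L. Horlemann-Trautmann and K. Marshall. New criteria for MRD and Gabidulin codes and some rank-metric code constructions. \emph{Adv. Math. Commun.}, 11, 2017.
\bibitem{Kr} J. B. Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. \emph{Linear Algebra Appl.}, 18, 1977.
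\bibitem{MP18} U. Mart\'inez-Pe\~nas. Skew and linearized Reed-Solomon codes and maximum sum rank distance codes over any division ring. \emph{J. Algebra}, 504, 2018.
\bibitem{MP19} U. Mart\'inez-Pe\~nas. Theory of supports for linear codes endowed with the sum-rank metric. \emph{Des. Codes Cryptogr.}, 87, 2019.
\bibitem{MP26} U. Mart\'inez-Pe\~nas. The ordered sum-rank metric and linearized multiplicity codes: NRT meets sum-rank. arXiv:2611.19996, 2026.
\bibitem{Me} G. Menichetti. $n$-dimensional algebras over a field with a cyclic extension of degree $n$. \emph{Geom. Dedicata}, 63, 1996.
\bibitem{MZ} U. Mushrraf and F. Zullo. One-weight codes in the sum-rank metric. arXiv:2508.04262, 2025.
\bibitem{Ne} A. Neri. Twisted linearized Reed-Solomon codes: a skew polynomial framework. \emph{J. Algebra}, 609, 2022.
\bibitem{NSZ} A. Neri, P. Santonastaso and F. Zullo. The geometry of one-weight codes in the sum-rank metric. \emph{J. Combin. Theory Ser. A}, 194, 2023. arXiv:2112.04989.
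\bibitem{Or} W. F. Orr. \emph{The Miquelian inversive plane $IP(q)$ and the associated projective planes}. PhD thesis, University of Wisconsin, 1973.
\bibitem{Pa} S. E. Payne. A complete determination of translation ovoids in finite Desarguian planes. \emph{Atti Accad. Naz. Lincei Rend.}, 51, 1971.
\bibitem{RL} R. M. Roth and A. Lempel. On MDS codes via Cauchy matrices. \emph{IEEE Trans. Inform. Theory}, 35, 1989.
\bibitem{SS} P. Santonastaso and J. Sheekey. On MSRD codes, $h$-designs and disjoint maximum scattered linear sets. arXiv:2308.00378, 2023.
\bibitem{Se} B. Segre. Ovals in a finite projective plane. \emph{Canad. J. Math.}, 7, 1955.
\bibitem{Th} J. A. Thas. Flocks of finite egglike inversive planes. In \emph{Finite Geometric Structures and their Applications}, Cremonese, Rome, 1973.
\end{thebibliography}

\end{document}
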